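\documentclass[12pt,a4paper]{amsart}
\usepackage[marginratio=1:1]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\C}{{\mathfrak C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Sfs}{S_G^{\mathrm{fs}}(\C,M)}
\newcommand{\Sinv}{S_G^{\mathrm{inv}}(\C,M)}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Fs}{Fs}
\DeclareMathOperator{\Sl}{SL}

\newtheorem{thm}{Theorem}[section]
\newtheorem{ques}[thm]{Question}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\title{Ellis groups of invariant types in NIP theories}
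\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Ellis group, invariant type, NIP, content of types, definable group}
\subjclass[2020]{03C45, 37B05, 22A15}

\begin{document}

\begin{abstract}
Let $G$ be a group definable in a model $M$ of a theory $T$ with NIP. The global types on $G$ which are invariant over $M$ form a compact left-continuous semigroup, and those finitely satisfiable in $M$ form a closed subsemigroup. Gannon and Rzepecki showed that these two semigroups have isomorphic Ellis groups when $G$ is definably amenable, and that this can fail without NIP. We prove that the Ellis groups are isomorphic for \emph{every} $G$. The isomorphism is multiplication by an idempotent, its inverse can be expressed through Simon's retraction, and all intermediate closed semigroups have the same Ellis group.

We deduce this from a result about automorphisms. For any model $M$ of $T$, the semigroups of invariant and of finitely satisfiable types of an enumeration of $M$ both have Ellis group isomorphic to the Ellis group of the theory $T$, as studied by Krupi\'nski, Newelski and Simon. The proof combines their notion of the content of a tuple of types with a cancellation law for invariant types in NIP theories.
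\end{abstract}

\maketitle

\section{Introduction}

Topological dynamics entered model theory with the work of Newelski \cite{Ne}. Let $G$ be a group definable in a model $M$, and let $\C\succ M$ be a monster model. The group $G(M)$ acts on the space $\Sfs$ of global types on $G$ which are finitely satisfiable in $M$. This flow is its own Ellis semigroup, with the operation
\[
p*q=\tp(ab/\C),\quad\text{where } b\models q \text{ and } a\models p|_{\C b},
\]
and its Ellis group is the main invariant of the theory. A parallel theory for the action of $\aut(\C)$ on spaces of global types was developed in \cite{KPR}. Krupi\'nski, Newelski and Simon \cite{KNS} proved that the Ellis group which arises there is of bounded size and is the same for all monster models of the given theory $T$. We call it the \emph{Ellis group of $T$}.

The formula for $*$ makes sense on the larger space $\Sinv$ of all global types on $G$ which are invariant over $M$. This space is natural from the model-theoretic point of view: it contains the $M$-definable types, and under NIP it consists of all types which do not fork over $M$. Both semigroups play a role in the study of definable convolution \cite{CG}. However, $G(M)$ is usually not dense in $\Sinv$, so the structure theory of flows does not apply to it directly. The two minimal ideals may even be disjoint. For the additive group of the real field, one consists of the two coheirs at infinity and the other of the two heirs at infinity.

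The two semigroups were compared by Gannon and Rzepecki \cite{GR}. They proved that if $T$ has NIP and $G$ is definably amenable, then the Ellis group of $\Sinv$ is $G/G^{00}$. By the theorem of Chernikov and Simon \cite{ChSi}, it is then isomorphic to the Ellis group of $\Sfs$. They also examined when such an isomorphism comes from Simon's retraction \cite{Si} of invariant types onto finitely satisfiable ones, and they found an abelian group with the independence property whose two Ellis groups are not isomorphic. Their positive result rests on computing both groups. It therefore does not reach groups which are not definably amenable, for which the Ellis group can be larger than $G/G^{00}$ \cite{GPP}. This leaves the following question.

\begin{ques}\label{question: groups}
Let $G$ be an arbitrary group definable in a model $M$ of a NIP theory.\\
i) Are the Ellis groups of $\Sfs$ and $\Sinv$ isomorphic?\\
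ii) Is there a natural isomorphism between them?
\end{ques}

We answer both parts positively. An idempotent is called \emph{minimal} if it lies in a minimal left ideal, and $v\leq u$ means that $u*v=v*u=v$. Below any idempotent there is a minimal one.

\begin{thm}\label{theorem: groups}
Let $G$ be a group definable in a model $M$ of a NIP theory. Let $A$ be a closed semigroup with $\Sfs\subseteq A\subseteq\Sinv$. Let $u$ be a minimal idempotent of $\Sfs$, and let $v\leq u$ be a minimal idempotent of $A$. Then $p\mapsto v*p$ is a group isomorphism from $u*\Sfs*u$ onto $v*A*v$.

In particular, the Ellis groups of $\Sfs$ and $\Sinv$ are isomorphic.
\end{thm}

We will obtain this as a special case of a theorem about automorphisms. For a model $M$, let $\Inv(M,M)$ be the space of global $M$-invariant types which extend the type over $\emptyset$ of an enumeration of $M$. Let $\Fs(M,M)$ consist of those which are finitely satisfiable in $M$. These spaces are again compact left-continuous semigroups, studied by Gannon, Hoffmann and Krupi\'nski \cite{GHK}; the amenable case was investigated further by Hoffmann and Rzepecki \cite{HR}. Now there are three groups to compare, the third being the Ellis group of $T$.

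\begin{thm}\label{theorem: theories}
Let $M$ be any model of a NIP theory $T$.\\
i) Let $A$ be a closed semigroup with $\Fs(M,M)\subseteq A\subseteq\Inv(M,M)$. Let $u$ be a minimal idempotent of $\Fs(M,M)$, and let $v\leq u$ be a minimal idempotent of $A$. Then $p\mapsto v*p$ is a group isomorphism from $u*\Fs(M,M)*u$ onto $v*A*v$.\\
ii) These groups are isomorphic to the Ellis group of $T$.
\end{thm}

No saturation or homogeneity of $M$ is assumed, and neither $M$ nor $T$ has to be countable. The Ellis group of $T$ is defined as a group of limits of automorphisms of a monster model. By (ii), under NIP it can be computed as a group of types from any model, even a rigid one.

Part (ii) is related to the work of Hrushovski \cite{Hr}. The elements of $\Fs(M,M)$ correspond to the endomorphisms of his definability pattern structure on the type spaces over $M$. So the Ellis group of $\Fs(M,M)$ is the automorphism group of his core of $T$, which he shows to be independent of $M$. He recovers the Ellis group of $T$ from a different, infinitary core. In these terms, (ii) says that under NIP the two cores have isomorphic automorphism groups. We will not use this interpretation.

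The starting point of the proof is the key idea of \cite{KNS}: the \emph{content} of a tuple of types determines where the Ellis semigroup can send that tuple. In Section \ref{section: content}, we observe that multiplication on the right by an invariant type never increases content. This turns $\Inv(M,M)$, with the order of multiplication reversed, into a subsemigroup of the Ellis semigroup of a monster model. As in the absoluteness proof of \cite{KNS}, we then work with a minimal idempotent whose image lies in a well-understood set of types.

It remains to see that this subsemigroup has the same Ellis group as the whole semigroup. The new tool here is a cancellation law for invariant types, proved in Section \ref{section: cancellation}. Its proof produces the independence property from products indexed by binary words. This pattern goes back to Baldwin and Saxl \cite{BS} and to Shelah's construction of $G^{00}$ \cite{Sh}. In Section \ref{section: isomorphism}, we use the law twice: over $M$ it gives injectivity, and over the monster model it gives surjectivity. In Section \ref{section: consequences}, we express the inverse isomorphism through Simon's retraction and draw some consequences. All isomorphisms in this paper are isomorphisms of abstract groups.

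\section{Some preliminaries}\label{section: preliminaries}

By a \emph{compact semigroup} we mean a non-empty compact Hausdorff space $S$ with an associative operation such that $p\mapsto pq$ is continuous for every $q$. We need only the following classical facts; see \cite[Chapters 1 and 2]{HS}.

\begin{fct}\label{fact: semigroups}
Let $S$ be a compact semigroup.\\
i) $S$ contains an idempotent, and for every idempotent $e$ there is a minimal idempotent $e'\leq e$.\\
ii) An idempotent $e$ is minimal if and only if $eSe$ is a group.\\
iii) The groups $eSe$, for $e$ minimal, are pairwise isomorphic.
\end{fct}

Any of the groups in (iii) is called the \emph{Ellis group} of $S$.

From now on, $T$ is a complete theory with monster model $\C$. NIP is not assumed in this section. Models are small elementary submodels of $\C$, and all tuples, including tuples of variables, are small but possibly infinite. An \emph{embedding} of a model $M$ is an elementary map $f\colon M\to\C$. We regard it as the tuple $(f(m))_{m\in M}$, so that we can speak about its type. For a tuple $\bar c$ we put
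\[
\tp^f(\bar c):=\{\varphi(\bar y,\bar m):\ \bar m\subseteq M,\ \models\varphi(\bar c,f(\bar m))\}.
\]
This is a complete type over $M$, and it depends only on $\tp(f,\bar c/\emptyset)$.

Let $\Inv(M)$ be the collection of all global $M$-invariant types, in arbitrary tuples of variables. For $p\in\Inv(M)$ and an embedding $f$ of $M$, let $f_*p:=\sigma(p)$, where $\sigma\in\aut(\C)$ extends $f$. This type is invariant over $f[M]$ and does not depend on $\sigma$. Explicitly,
\begin{equation}\label{equation: transport}
\varphi(\bar x,\bar c)\in f_*p\iff\varphi(\bar x,\bar c')\in p,\quad\text{where }\bar c'\models\tp^f(\bar c).
\end{equation}

\begin{dfn}\label{definition: product}
Let $M$ and $N$ be models.\\
i) $\Inv(N,M)$ is the set of types in $\Inv(M)$ which extend the type over $\emptyset$ of an embedding of $N$. Those which are finitely satisfiable in $M$ form the set $\Fs(N,M)$.\\
ii) Let $p\in\Inv(N)$, and let $t$ be the type of an embedding of $N$ over a small set $C$. We put $p*t:=\tp(\bar a/C)$, where $f\models t$ and $\bar a\models f_*p|_{Cf}$.\\
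iii) For $p\in\Inv(N)$ and $q\in\Inv(N,M)$, the type $p*q\in\Inv(M)$ is the union of the types $p*(q|_C)$ over all small $C$.\\
iv) For $q\in\Inv(N,M)$ and a complete type $r$ over $M$, we put $q(r):=\tp^f(\bar c)$, where $\bar c\models r$ and $f\models q|_{M\bar c}$. This is a complete type over $N$.
\end{dfn}

The map $r\mapsto q(r)$ preserves restrictions to $\emptyset$, and it commutes with renaming variables and with passing to subtuples of variables. By \eqref{equation: transport}, for any embedding $f$ of $M$ and $q\in\Inv(N,M)$,
\begin{equation}\label{equation: action}
g\models f_*q|_{f\bar c}\quad\Longrightarrow\quad\tp^g(\bar c)=q(\tp^f(\bar c)).
\end{equation}
For the same reason, for $p\in\Inv(N)$ we have
\begin{equation}\label{equation: product}
\varphi(\bar x,\bar c)\in p*q\iff\varphi(\bar x,\bar c')\in p,\quad\text{where }\bar c'\models q(\tp(\bar c/M)).
\end{equation}

\begin{rem}\label{remark: basic}
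i) $(p*q)*t=p*(q*t)$ and $(p*q)(r)=p(q(r))$, whenever these expressions are defined.\\
ii) The map $p\mapsto p*q$ is continuous.\\
iii) $\Fs(N,M)\subseteq\Inv(N,M)$ are non-empty closed sets, and $\Fs(L,N)*\Fs(N,M)\subseteq\Fs(L,M)$.
\end{rem}

\begin{proof}
Choose $f\models t$, then $g\models f_*q|_{Cf}$, and then $\bar a\models g_*p|_{Cfg}$. Since $f_*(p*q)=p*f_*q$, the tuple $\bar a$ realizes both $(p*q)*t$ and $p*(q*t)$. The second identity in (i) follows from \eqref{equation: action}, and (ii) follows from \eqref{equation: product}. The first part of (iii) is standard, as every type over a model has a global coheir. The second part is the transitivity of finite satisfiability.
\end{proof}

So $\Fs(M,M)\subseteq\Inv(M,M)$ are compact semigroups. Their neutral element is the type of the inclusion $M\to\C$. They do not change when $\C$ is enlarged, and we will take $\C$ as large as we need.

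Finally, we recall the Ellis group of $T$. Let $N$ be a model which is itself a monster model in the sense of \cite{KNS}, that is, $\kappa$-saturated and strongly $\kappa$-homogeneous for a large strong limit cardinal $\kappa$. It is still small with respect to $\C$. Let $\bar y$ consist of $\aleph_0$ variables of each sort. Let $EL$ be the Ellis semigroup of the $\aut(N)$-flow $S_{\bar y}(N)$, i.e.\ the pointwise closure of $\aut(N)$ among the self-maps of $S_{\bar y}(N)$. By \cite[Proposition 2.4]{KNS}, one gets an isomorphic semigroup from the types of an enumeration of $N$. The \emph{Ellis group of $T$} is the Ellis group of $EL$.

\begin{rem}\label{remark: EL inside}
The action on $S_{\bar y}(N)$ identifies $\Inv(N,N)$ with a compact semigroup of self-maps of $S_{\bar y}(N)$. Under this identification, $EL$ is a closed subsemigroup of $\Fs(N,N)$.
\end{rem}

\begin{proof}
For $\bar n\subseteq N$, let $\bar x_{\bar n}$ be the variables corresponding to $\bar n$. Then $\varphi(\bar x_{\bar n},\bar c)\in q$ if and only if $\varphi(\bar n,\bar y)\in q(\tp(\bar c/N))$. So the action is faithful and continuous in $q$, and it respects products by Remark \ref{remark: basic}(i). For $\sigma\in\aut(N)$, the global type of the embedding $\sigma^{-1}$ lies in the closed set $\Fs(N,N)$ and acts as $\sigma$.
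\end{proof}

In particular, the elements of $EL$ act on types over $N$ in any variables.

\section{A few reductions}\label{section: reductions}

We first reduce Theorem \ref{theorem: groups} to Theorem \ref{theorem: theories}, by the standard device of adding an affine sort (see \cite{GN}, and \cite{GHK} for its use with convolution).

Let $G$ be definable over $M$. Name the elements of $M$ by constants, and add a new sort $X$ whose only structure is a regular left action of $G$. Call the resulting theory $T^G$. Fix $x_0\in X$. Then $\C^G:=(\C,G(\C)x_0)$ is a monster model of $T^G$, and $M^G:=(M,G(M)x_0)$ is an elementary submodel. Once $x_0$ is named, $X$ is just a definable copy of $G$. In particular, $T^G$ has NIP if $T$ does.

\begin{prop}\label{proposition: affine sort}
There is an isomorphism of compact semigroups from $\Sinv$ onto $\Inv(M^G,M^G)$ which maps $\Sfs$ onto $\Fs(M^G,M^G)$. Hence, Theorem \ref{theorem: theories}(i) implies Theorem \ref{theorem: groups}.
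\end{prop}

\begin{proof}
For $b\in G(\C)$, let $\sigma_b$ be the automorphism of $\C^G$ which is the identity on $\C$ and sends $hx_0$ to $hbx_0$. An embedding of $M^G$ fixes $M$ and is determined by the image of $x_0$. So the embeddings of $M^G$ are exactly the maps $f_b:=\sigma_b|_{M^G}$. The tuples $b$ and $f_b$ are uniformly interdefinable over $M^G$. This yields a homeomorphism between the two spaces of invariant types, and it preserves finite satisfiability in both directions.

Let $p\in\Sinv$, and let $p'$ be the corresponding type of an embedding. The automorphism $\sigma_b$ fixes $p$. Hence $(f_b)_*p'=\sigma_b(p')$ is the type of $f_{ab}$, where $a\models p$. Thus the homeomorphism respects products.
\end{proof}

The second reduction will let us move from an arbitrary model to a monster model.

\begin{lem}\label{lemma: change of model}
Let $M$ and $N$ be models, and let $u\in\Fs(M,M)$ and $w\in\Fs(N,N)$ be minimal idempotents of these semigroups. Then there is a semigroup isomorphism
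\[
\theta\colon u*\Inv(M,M)*u\to w*\Inv(N,N)*w
\]
which maps $u*\Fs(M,M)*u$ onto $w*\Fs(N,N)*w$.
\end{lem}

\begin{proof}
Choose $a\in u*\Fs(M,N)*w$ and $b\in w*\Fs(N,M)*u$. Then $a*b$ lies in the group $u*\Fs(M,M)*u$. Replacing $b$ by $b*(a*b)^{-1}$, we may assume that $a*b=u$. Now $b*a$ is an idempotent in the group $w*\Fs(N,N)*w$, so $b*a=w$. Put $\theta(p):=b*p*a$. This is a homomorphism with inverse $p\mapsto a*p*b$, and both maps preserve finite satisfiability.
\end{proof}

\section{Content of types and right translations}\label{section: content}

For the rest of the paper, $T$ has NIP. Fix a model $M$ and a monster model $N\succ M$ as in Section \ref{section: preliminaries}, with $\kappa>|M|+|T|$.

Restriction to $N$ is a bijection from $\Inv(M)$ onto the collection of types over $N$ which are invariant under $\aut(N/M)$. We identify the two, so that elements of $\Inv(N,N)$ can be applied to elements of $\Inv(M)$. To keep the two levels apart, we write products in $\Inv(N,N)$ by juxtaposition, as compositions of maps. We let $\delta$ be the neutral element of $\Inv(M,M)$.

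We recall a definition and two results from \cite{KNS}.

\begin{dfn}
The \emph{content} $c(p_1,\dots,p_n)$ of types $p_1,\dots,p_n\in S_{\bar y}(N)$ is the set of all tuples $(\varphi_1(\bar y,\bar z),\dots,\varphi_n(\bar y,\bar z),s(\bar z))$, with $\varphi_i$ parameter-free and $s\in S_{\bar z}(\emptyset)$, such that some $\bar b\subseteq N$ realizing $s$ satisfies $\varphi_i(\bar y,\bar b)\in p_i$ for all $i$.
\end{dfn}

\begin{fct}[Proposition 3.5 of \cite{KNS}]\label{fact: content}
Let $p_i,p_i'\in S_{\bar y}(N)$ for $i=1,\dots,n$. Some $\eta\in EL$ satisfies $\eta(p_i)=p_i'$ for all $i$ if and only if $c(p_1',\dots,p_n')\subseteq c(p_1,\dots,p_n)$.
\end{fct}

\begin{fct}[Proposition 7.11 of \cite{KNS}]\label{fact: projection}
There is $\pi$ in the closure of $\aut(N/M)$ in $EL$ such that $\pi(r)$ is invariant over $M$ for every $r\in S_{\bar y}(N)$.
\end{fct}

To obtain the second fact in this form, apply the cited proposition to $T$ with constants for $M$. Its proof uses NIP through the equality of forking and dividing over models \cite{ChKa}. We fix such a $\pi$. Being a limit of automorphisms over $M$, it fixes all $M$-invariant types. Both properties of $\pi$ can be checked on finite subtuples, so they hold for types in any variables.

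\begin{lem}\label{lemma: content decreases}
Let $q\in\Inv(M,M)$, and let $p_1,\dots,p_n\in S_{\bar y}(N)$ be invariant over $M$. Then $c(p_1*q,\dots,p_n*q)\subseteq c(p_1,\dots,p_n)$.
\end{lem}

\begin{proof}
Suppose that $\bar b\subseteq N$ is finite and $\varphi_i(\bar y,\bar b)\in p_i*q$ for all $i$. Choose $\bar b'\subseteq N$ realizing $q(\tp(\bar b/M))$. Then $\bar b'\equiv\bar b$, and $\varphi_i(\bar y,\bar b')\in p_i$ for all $i$ by \eqref{equation: product}.
\end{proof}

\begin{prop}\label{proposition: rho}
For every $q\in\Inv(M,M)$ there is a unique $\rho_q\in EL$ such that
\[
\rho_q(r)=\pi(r)*q
\]
for every complete type $r$ over $N$. Moreover, $\rho_q\rho_{q'}=\rho_{q'*q}$.
\end{prop}

\begin{proof}
Consider the closed sets $\{\eta\in EL:\eta(p)=p*q\}$, where $p$ ranges over the $M$-invariant types in $S_{\bar y}(N)$. By Lemma \ref{lemma: content decreases} and Fact \ref{fact: content}, they have the finite intersection property. Take $\eta$ in their intersection, and put $\rho_q:=\eta\pi$. The required formula holds on $S_{\bar y}(N)$, which also gives uniqueness. It holds in any variables, since both sides commute with passing to finite subtuples. Finally, $\pi$ fixes $\pi(r)*q'$, so $\rho_q\rho_{q'}(r)=\pi(r)*q'*q$.
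\end{proof}

\section{A cancellation law for invariant types}\label{section: cancellation}

The law will be applied both to $M$ and to $N$, so we state it for an arbitrary model $L$.

\begin{dfn}\label{definition: operator}
Let $L$ be a model and $C$ a small set. An \emph{operator from $L$ to $C$} assigns to each $p(\bar x)\in\Inv(L)$ a type $\Phi(p)\in S_{\bar x}(C)$, in such a way that:\\
i) $\Phi(p)|_\emptyset=p|_\emptyset$;\\
ii) $\Phi$ commutes with renaming variables and with passing to subtuples of variables.
\end{dfn}

We require neither continuity nor any compatibility with $*$. Nevertheless, NIP forces the following identity.

\begin{prop}\label{proposition: cancellation}
Let $\Phi$ be an operator from $L$ to $C$. Let $e\in\Inv(L,L)$ be an idempotent, and let $a,b\in\Inv(L,L)$ satisfy
\[
a*b=e,\qquad e*a=a,\qquad b*e=b.
\]
Then $a*\Phi(b)=e*\Phi(e)$.
\end{prop}

\begin{proof}
Put $(a_0,b_0):=(e,e)$ and $(a_1,b_1):=(a,b)$. For $i=0,1$ we have
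\begin{equation}\label{equation: letters}
a_i*b_i=e,\qquad e*a_i=a_i,\qquad b_i*e=b_i.
\end{equation}
Suppose for a contradiction that a formula $\varphi(\bar x,\bar c)$, with $\bar c\subseteq C$, belongs to $a_1*\Phi(b_1)$ but not to $a_0*\Phi(b_0)$. Fix $n\geq1$. We will find $n$ tuples which are shattered by $\varphi$.

\emph{A labelled tree.} Consider the finite tree with root $\lambda_\emptyset$ and with nodes $\mu_s,\lambda_s$ for all non-empty binary words $s$ of length at most $n$. For $|s|<n$ and $i\in\{0,1\}$:
\begin{itemize}
\item the node $\mu_{si}$ has parent $\lambda_s$ and label $b_i$;
\item the node $\lambda_{si}$ has parent $\mu_{si}$ and label $a_i$.
\end{itemize}
Write $\nu^-$ for the parent of a node $\nu$, and $t_\nu$ for its label. List the nodes as $\nu_0,\dots,\nu_m$ in order of non-decreasing height.

Let $D$ be a small set and $l\leq m$. Call a family $(f_\nu)_\nu$ of embeddings of $L$ \emph{generic over $D$ after $l$} if, for every $k>l$,
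\[
f_{\nu_k}\ \text{ realizes }\ (f_{\nu_k^-})_*t_{\nu_k}\ \text{ over }\ Df_{\nu_0}\dots f_{\nu_{k-1}}.
\]
The global type used at step $k$ is invariant over the image of an earlier embedding. So induction on $k$ gives the first of the following statements, and the second is the definition of $*$.
\begin{enumerate}
\item[(A)] Any embeddings $f_{\nu_0},\dots,f_{\nu_l}$ extend to a family which is generic over $D$ after $l$. The type of this family over $Df_{\nu_0}\dots f_{\nu_l}$ is uniquely determined.
\item[(B)] For such a family, $\tp(f_{\nu_k}/D)=t_{\nu_k}*\tp(f_{\nu_k^-}/D)$ for every $k>l$.
\end{enumerate}

Take $l=0$, and let $f_{\nu_0}$ be the inclusion of $L$. By (A), as $D$ varies, the types over $D$ of the generic families are the restrictions of a single global type $P$, and $P$ is invariant over $L$. By (B), \eqref{equation: letters} and induction on $|s|$, the restriction of $P$ to the variables of $\mu_{si}$ is $b_i$, and its restriction to the variables of $\lambda_{si}$ is $e$. Fix one family $\bar f=(f_\nu)_\nu$ which starts with the inclusion and is generic over $\emptyset$ after $0$. It realizes $P|_\emptyset$.

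\emph{Reading one letter.} Let $1\leq j\leq n$. Choose $l$ so that $\nu_0,\dots,\nu_l$ are the nodes of height at most $2j-1$. The highest of them are the nodes $\mu_s$ with $|s|=j$. Let $P_l$ be the restriction of $P$ to the variables of these $l+1$ nodes, and let $(g_{\nu_0},\dots,g_{\nu_l})$ realize $\Phi(P_l)$. By Definition \ref{definition: operator}(i),
\[
(g_{\nu_0},\dots,g_{\nu_l})\equiv(f_{\nu_0},\dots,f_{\nu_l}).
\]
Extend the left-hand side to a family $\bar g$ which is generic over $C$ after $l$. Both $\bar f$ and $\bar g$ are generic over $\emptyset$ after $l$, so $\bar g\equiv\bar f$ by (A). Hence there is $\bar c_j$ with $\bar f\bar c_j\equiv\bar g\bar c$.

Let $s=s_1\dots s_n$ be a binary word, and put $s':=s_1\dots s_j$. By Definition \ref{definition: operator}(ii), $\tp(g_{\mu_{s'}}/C)=\Phi(b_{s_j})$. By (B), it follows that $\tp(g_{\lambda_{s'}}/C)=a_{s_j}*\Phi(b_{s_j})$. Again by (B), each further letter $i$ of $s$ multiplies this type on the left by $a_i*b_i=e$. By \eqref{equation: letters}, this does not change it. Thus
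\[
\tp(g_{\lambda_s}/C)=a_{s_j}*\Phi(b_{s_j}).
\]
By the choice of $\varphi$ and $\bar c_j$, we conclude that
\[
\models\varphi(f_{\lambda_s},\bar c_j)\iff s_j=1.
\]

The family $\bar f$ does not depend on $j$, so $\varphi$ shatters $\{\bar c_1,\dots,\bar c_n\}$. As $n$ was arbitrary, this contradicts NIP.
\end{proof}

We need two instances of the law. In the first, the operator comes from the action on types over $N$.

\begin{cor}\label{corollary: first instance}
Let $\Gamma$ be a subgroup of $\Inv(M,M)$ with neutral element $e$, and let $\eta\in\Inv(N,N)$. Then $\gamma^{-1}*\eta(\gamma)=e*\eta(e)$ for all $\gamma\in\Gamma$.
\end{cor}

\begin{proof}
The map $p\mapsto\eta(p)$ is an operator from $M$ to $N$. Apply Proposition \ref{proposition: cancellation} with $(a,b)=(\gamma^{-1},\gamma)$.
\end{proof}

In the second, the operator comes from a single invariant type. Note that for $b\in\Inv(N,N)$, the type $b(\delta)$ is the type over $N$ of an embedding of $M$. So $r*b(\delta)$ is a type over $N$ whenever $r\in\Inv(M)$.

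\begin{cor}\label{corollary: second instance}
Let $w\in\Inv(N,N)$ be an idempotent, and let $a,b\in\Inv(N,N)$ satisfy $ab=w$, $wa=a$ and $bw=b$. Then, for every $r\in\Inv(M)$,
\[
a\bigl(r*b(\delta)\bigr)=w\bigl(r*w(\delta)\bigr).
\]
\end{cor}

\begin{proof}
Fix $\bar c\models r|_\emptyset$. Given $p\in\Inv(N)$, choose $\bar d'\models p|_M$ and $\bar c'\models r|_{M\bar d'}$. Put $\Phi(p):=\tp(\bar d/\bar c)$, where $\bar d\bar c\equiv\bar d'\bar c'$. Since $r$ is invariant over $M$, this is well defined, and $\Phi$ is an operator from $N$ to $\bar c$.

We claim that $\tp^f(\bar c)=r*b(\delta)$ for $f\models\Phi(b)$. Take $f'\models b|_N$ and $\bar c'\models r|_{Mf'}$, so that $f\bar c\equiv f'\bar c'$. Extend $f'$ to $\sigma\in\aut(\C)$, and put $h:=\sigma^{-1}|_M$. The inclusion of $M$ realizes $\delta$ inside $N$, so $\tp(h/N)=b(\delta)$. Moreover, $\sigma^{-1}(\bar c')$ realizes $h_*r$ over $Nh$. Therefore
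\[
\tp^f(\bar c)=\tp^{f'}(\bar c')=\tp(\sigma^{-1}(\bar c')/N)=r*b(\delta),
\]
as claimed.

By \eqref{equation: action}, any $g\models a*\Phi(b)$ satisfies $\tp^g(\bar c)=a(r*b(\delta))$. In the same way, any $g\models w*\Phi(w)$ satisfies $\tp^g(\bar c)=w(r*w(\delta))$. By Proposition \ref{proposition: cancellation}, $a*\Phi(b)=w*\Phi(w)$.
\end{proof}

\section{Isomorphism of the Ellis groups}\label{section: isomorphism}

Fix a minimal idempotent $e$ of $\Inv(M,M)$, and let $\Gamma:=e*\Inv(M,M)*e$ be the corresponding Ellis group. By Proposition \ref{proposition: rho}, $\rho_e$ is an idempotent of $EL$. Both parts of Theorem \ref{theorem: theories} will follow from the next proposition.

\begin{prop}\label{proposition: main}
Let $K$ be a subgroup of $\Inv(N,N)$ with neutral element $w$. Assume that $w\leq\rho_e$ and that $w\rho_\gamma w\in K$ for all $\gamma\in\Gamma$. Then $\gamma\mapsto w\rho_\gamma$ is an anti-isomorphism from $\Gamma$ onto $K$.
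\end{prop}

\begin{proof}
Every $k\in K$ satisfies $k=\rho_ek$. Hence all values of $k$ are invariant over $M$, and $k(\delta)\in\Inv(M,M)*e$. In particular, $\varepsilon:=e*w(\delta)$ belongs to $\Gamma$. For $k\in K$, put
\[
\beta(k):=\varepsilon^{-1}*k(\delta)\in\Gamma.
\]
Note that $\beta(w)=\varepsilon^{-1}*e*w(\delta)=e$.

Suppose that $a\in\Inv(N,N)$ and $b\in K$ satisfy $ab=w$ and $wa=a$. Corollary \ref{corollary: second instance}, applied to all types in the image of $\pi$, says that $a\rho_{b(\delta)}=w\rho_{w(\delta)}$. Multiply this on the right by $\rho_{\varepsilon^{-1}}$. By Proposition \ref{proposition: rho}, we obtain
\begin{equation}\label{equation: key}
a\rho_{\beta(b)}=w\rho_e=w.
\end{equation}

\emph{The map is an anti-homomorphism into $K$.} Let $\gamma\in\Gamma$ and $k:=w\rho_\gamma w\in K$. The pair $(a,b)=(k^{-1}\rho_\gamma,w)$ satisfies the above conditions. Since $\rho_\gamma\rho_{\beta(w)}=\rho_\gamma\rho_e=\rho_\gamma$, equation \eqref{equation: key} gives $k^{-1}\rho_\gamma=w$. Thus
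\[
w\rho_\gamma=k=w\rho_\gamma w\in K.
\]
It follows that $(w\rho_\gamma)(w\rho_{\gamma'})=w\rho_\gamma\rho_{\gamma'}=w\rho_{\gamma'*\gamma}$ for all $\gamma,\gamma'\in\Gamma$.

\emph{The map is onto.} Let $k\in K$. Equation \eqref{equation: key} for $(a,b)=(k^{-1},k)$ gives $k^{-1}\rho_{\beta(k)}=w$. So $k=w\rho_{\beta(k)}$.

\emph{The map is injective.} Suppose that $w\rho_\gamma=w\rho_e$. Evaluating both sides at $e$, we get $w(\gamma)=w(e)$. Call this type $t$; it belongs to $\Inv(M,M)$. By Corollary \ref{corollary: first instance}, $\gamma^{-1}*t=e*t$. Hence
\[
\gamma^{-1}*(e*t*e)=e*t*e.
\]
This is an equation in the group $\Gamma$, so $\gamma=e$.
\end{proof}

\begin{cor}\label{corollary: monster}
Let $B$ be a closed semigroup with $EL\subseteq B\subseteq\Inv(N,N)$. Then $B$ has a minimal idempotent $w\leq\rho_e$. For any such $w$, the map $\gamma\mapsto w\rho_{\gamma^{-1}}$ is an isomorphism from $\Gamma$ onto $wBw$.
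\end{cor}

\begin{proof}
Use Fact \ref{fact: semigroups}, and apply Proposition \ref{proposition: main} to $K=wBw$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem: theories}]
(i) Choose a minimal idempotent $w\leq\rho_e$ of $\Fs(N,N)$, and put $K:=w\Fs(N,N)w$. Let $\theta$ be given by Lemma \ref{lemma: change of model} for $u$ and $w$. Since $v\leq u$, the group $v*A*v$ is contained in the domain of $\theta$. Put
\[
w':=\theta(v),\qquad K':=\theta[v*A*v].
\]
Then $K'$ is a group with neutral element $w'\leq w\leq\rho_e$. As $A$ contains $\Fs(M,M)$, we have $w'Kw'\subseteq K'$. In particular, $w'\rho_\gamma w'=w'(w\rho_\gamma w)w'\in K'$ for all $\gamma\in\Gamma$.

So Proposition \ref{proposition: main} applies to both $K$ and $K'$. The maps
\[
\gamma\mapsto w\rho_\gamma\qquad\text{and}\qquad\gamma\mapsto w'\rho_\gamma=w'(w\rho_\gamma)
\]
are anti-isomorphisms from $\Gamma$ onto $K$ and $K'$, respectively. Hence $k\mapsto w'k$ is an isomorphism from $K$ onto $K'$. Under $\theta^{-1}$, this map becomes $p\mapsto v*p$.

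(ii) By (i), applied also to $A=\Inv(M,M)$, all the groups in question are isomorphic to $\Gamma$. By Corollary \ref{corollary: monster} for $B=EL$, the group $\Gamma$ is isomorphic to the Ellis group of $T$.
\end{proof}

By Proposition \ref{proposition: affine sort}, the proof of Theorem \ref{theorem: groups} is also complete.

\section{The retraction and some consequences}\label{section: consequences}

We now describe the inverse of our isomorphism. We use the following properties of Simon's retraction.

\begin{fct}[\cite{Si}]\label{fact: retraction}
For a model $M$ of a NIP theory, there is a canonical retraction $R_M$ from the global $M$-invariant types onto the global types finitely satisfiable in $M$, in each finite tuple of variables. It preserves restrictions to $M$ and commutes with pushforwards by $M$-definable functions.
\end{fct}

As $R_M$ commutes with projections, it extends to infinite tuples of variables. The next proposition shows that it always inverts the isomorphism, up to one constant factor.

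\begin{prop}\label{proposition: inverse}
In Theorem \ref{theorem: groups} or Theorem \ref{theorem: theories}(i), put $\alpha(\gamma):=u*R_M(\gamma)*u$ for $\gamma\in v*A*v$. Then the inverse of $p\mapsto v*p$ is
\[
\gamma\mapsto\alpha(\gamma)*\alpha(v)^{-1}.
\]
In particular, $R_M$ is injective on $v*A*v$.
\end{prop}

\begin{proof}
Consider Theorem \ref{theorem: theories}(i) first. For every small set $C$, the map $p\mapsto R_M(p)|_C$ is an operator from $M$ to $C$. So Proposition \ref{proposition: cancellation} gives $\gamma^{-1}*R_M(\gamma)=v*R_M(v)$, that is,
\[
v*R_M(\gamma)=\gamma*R_M(v).
\]
Since $v=v*u$ and $\gamma=\gamma*u$, this implies $v*\alpha(\gamma)=\gamma*\alpha(v)$. The values of $\alpha$ lie in the group $u*\Fs(M,M)*u$. Hence $v*\alpha(\gamma)*\alpha(v)^{-1}=\gamma$.

For Theorem \ref{theorem: groups}, identify the sort $X$ with $G$ by means of $x_0$. Then the $M^G$-invariant types of $T^G$ become $M$-invariant types of $T$, and $R_M$ yields operators from $M^G$. So the same argument works in $T^G$.
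\end{proof}

Our theorems also connect the two settings from the first paragraph of the introduction, and they transfer known results to invariant types.

\begin{cor}\label{corollary: consequences}
Let $G$ be a group definable in a model $M$ of a NIP theory.\\
i) The Ellis group of $\Sfs$ is isomorphic to the Ellis group of the theory $T^G$.\\
ii) The natural map onto $G/G^{00}$ is injective on the Ellis group of $\Sinv$ if and only if it is injective on the Ellis group of $\Sfs$.\\
iii) The Ellis group of $\Sinv$ admits a compact Hausdorff group topology.
\end{cor}

\begin{proof}
Part (i) follows from Proposition \ref{proposition: affine sort} and Theorem \ref{theorem: theories}(ii). The natural map $\Sinv\to G/G^{00}$ is a homomorphism, so it sends $v$ to the neutral element. It therefore commutes with $p\mapsto v*p$, which gives (ii). For (iii), the Ellis group of $\Sfs$ is a compact Hausdorff group in the $\tau$-topology. This was proved in \cite{CGK} for countable structures and in \cite{BZ} in general.
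\end{proof}

For definably amenable $G$, part (ii) together with \cite{ChSi} recovers the computation of the Ellis group in \cite{GR}. Similarly, if $\emptyset$ is an extension base in $T$, then Theorem \ref{theorem: theories} and \cite[Proposition 0.6 and Theorem 0.7]{KNS} show that the Ellis group of $\Inv(M,M)$ is $\gal_{KP}(T)$. Here is an example without amenability.

\begin{ex}
Let $M$ be the real field and $G=\Sl_2$. Then $G=G^{00}$, while the Ellis group of $\Sfs$ is $\Z/2\Z$ \cite{GPP}. By Theorem \ref{theorem: groups}, the Ellis group of $\Sinv$ is $\Z/2\Z$ as well. So is the Ellis group of the smallest closed semigroup containing all the finitely satisfiable and all the $M$-definable types. The computations for o-minimal and $p$-adic groups in \cite{YZ} carry over in the same way.
\end{ex}

The NIP assumption cannot be omitted from Theorem \ref{theorem: groups}, by the abelian example in \cite{GR}. By Proposition \ref{proposition: affine sort}, it cannot be omitted from Theorem \ref{theorem: theories} either.

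Both groups in Corollary \ref{corollary: consequences}(i) come from flows, so each carries a $\tau$-topology. We have not compared these topologies, and we leave this as a question.

\begin{ques}
Is the isomorphism in Corollary \ref{corollary: consequences}(i), as constructed above, a homeomorphism for the $\tau$-topologies?
\end{ques}

\end{document}
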